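\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\dist}{dist}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{theo}{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\begin{document}

\title[Ground states for a three waves system]{Ground states for a Schr\"odinger system with three waves interaction: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Forcella, Luo, Yang, and Yang on the existence, orbital stability, and asymptotic behavior of ground states for a Schr\"odinger system with three waves interaction. All the conclusions come from one compactness result, which covers the mass-critical regime, the mass-supercritical regime, and the limit problem. A minimizing sequence cannot split, because adding the densities of two pieces strictly lowers the energy. No rearrangements, Pohozaev manifolds, or Palais-Smale sequences are needed.
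\end{abstract}

\keywords{NLS system; ground states; stability}
\subjclass[2020]{35Q55, 35A15, 35B35}

\maketitle

\section{Introduction}

This paper concerns the system
\begin{equation}\label{eq:nls}
\begin{cases}
i\partial_t\psi_1=-\Delta\psi_1-|\psi_1|^{p-2}\psi_1-\alpha\psi_3\overline\psi_2,\\
i\partial_t\psi_2=-\Delta\psi_2-|\psi_2|^{p-2}\psi_2-\alpha\psi_3\overline\psi_1,\\
i\partial_t\psi_3=-\Delta\psi_3-|\psi_3|^{p-2}\psi_3-\alpha\psi_1\psi_2,
\end{cases}
\end{equation}
proposed by Colin, Colin, and Ohta \cite{CCO} as a model of Raman amplification in a plasma. The unknown is $\vec\psi=(\psi_1,\psi_2,\psi_3):\R\times\R^N\to\C^3$. Throughout, $N\le3$, $\alpha>0$, and $2_*\le p<2^*$, where $2_*=2+\frac4N$, $2^*=\infty$ for $N\le2$, and $2^*=6$ for $N=3$.

We take for granted the local Cauchy theory in $H:=H^1(\R^N,\C^3)$, see \cite[Chapter 4]{Caz}. Each datum in $H$ generates a unique maximal solution, continuous in time with values in $H$, and this solution is global if it stays bounded in $H$. The flow preserves the energy
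\[
E(\vec u)=\sum_{i=1}^3\Big(\frac12\|\nabla u_i\|_2^2-\frac1p\|u_i\|_p^p\Big)-\alpha\,\mathrm{Re}\int u_1u_2\overline u_3
\]
and the mixed masses
\[
Q_j(\vec u)=\|u_j\|_2^2+\|u_3\|_2^2,\qquad j=1,2.
\]

Standing waves are the solutions with $\psi_i(t,x)=e^{i\lambda_it}u_i(x)$, where $\lambda_1,\lambda_2\in\R$, $\lambda_3=\lambda_1+\lambda_2$, and $\vec u\in H$ solves
\begin{equation}\label{eq:ell}
\begin{cases}
-\Delta u_1+\lambda_1u_1=|u_1|^{p-2}u_1+\alpha u_3\overline u_2,\\
-\Delta u_2+\lambda_2u_2=|u_2|^{p-2}u_2+\alpha u_3\overline u_1,\\
-\Delta u_3+\lambda_3u_3=|u_3|^{p-2}u_3+\alpha u_1u_2.
\end{cases}
\end{equation}
For $a_1,a_2>0$, these are the Euler-Lagrange equations of $E$ on
\[
S(a_1,a_2):=\left\{\vec u\in H\ \hbox{ s.t. }\ Q_1(\vec u)=a_1^2,\ Q_2(\vec u)=a_2^2\right\}.
\]
Accordingly, a critical point of $E|_{S(a_1,a_2)}$ is an element of $S(a_1,a_2)$ which solves \eqref{eq:ell} for some $\lambda_1,\lambda_2$.

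The stability of standing waves with one non-zero component was analyzed in \cite{CCO}, and solutions with three non-zero components were found in \cite{Pom} for large $\alpha$. For $p<2_*$, global minimizers with prescribed masses were obtained by Ardila \cite{Ard} when $N=1$, and by Kurata and Osada \cite{KO} in higher dimensions. The range $2_*\le p<2^*$, where $E$ may be unbounded from below on $S(a_1,a_2)$, is treated by Forcella, Luo, Yang, and Yang in \cite{FLYY}. The sequel \cite{FLY} carries their method over to $N=3$, $p=6$.

Our aim is a simpler proof of the main result of \cite{FLYY}, namely Theorem 1 there. The other theorems of that paper, on excited states and on global existence versus blow-up, are not discussed. We use the following terminology.

\begin{Def}
A ground state on $S(a_1,a_2)$ is a critical point of $E|_{S(a_1,a_2)}$ whose energy is the least among all such critical points. We write $\G$ for the set of ground states.
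\end{Def}

\begin{Def}
The set $\G\ne\emptyset$ is orbitally stable if for each $\varepsilon>0$ there is $\delta>0$ with this property: every solution of \eqref{eq:nls} with $\dist(\vec\psi(0),\G)<\delta$ is global, and $\dist(\vec\psi(t),\G)<\varepsilon$ for all $t\in\R$. Distances are taken in $H$.
\end{Def}

The small mass limit is governed by the problem
\[
m_0(a_1,a_2):=\inf_{S(a_1,a_2)}E_0,\qquad E_0(\vec u):=\frac12\sum_{i=1}^3\|\nabla u_i\|_2^2-\mathrm{Re}\int u_1u_2\overline u_3.
\]
Let $w\in H^1(\R^N)$ be the positive radial solution of $-\Delta w+w=w^2$, put $b:=\sqrt2\|w\|_2$, and let $\G_0$ be the set of minimizers for $m_0(b,b)$. For $2<s<2^*$, let $C(N,s)$ be the best constant in the Gagliardo-Nirenberg inequality
\begin{equation}\label{eq:GN}
\|f\|_s\le C(N,s)\|\nabla f\|_2^{\gamma_s}\|f\|_2^{1-\gamma_s},\qquad \gamma_s=\frac{N(s-2)}{2s}.
\end{equation}
With $q:=p\gamma_p\ge2$ and $K:=3^{-N/4}C(N,3)^3$, we set
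\begin{equation}\label{eq:D}
D:=\left(\frac{q-2}{(2q-N)\alpha K}\right)^{\frac{q-2}{2(p-3)}}
\left(\frac{p(4-N)}{2(2q-N)C(N,p)^p}\right)^{\frac{4-N}{4(p-3)}},
\end{equation}
where the first factor is $1$ if $q=2$, that is, if $p=2_*$.

\begin{theo}\label{thm}
Let $N\le3$, $2_*\le p<2^*$, $\alpha,a_1,a_2>0$, and $\max\{a_1,a_2\}<D$. Then:\smallskip

\noindent\textup{(i)} $\G\neq\emptyset$;\smallskip

\noindent\textup{(ii)} $\G$ is orbitally stable;\smallskip

\noindent\textup{(iii)} $\G_0\ne\emptyset$, and if $\alpha$ is fixed, $a_1=a_2\to0$, and $\kappa:=(\alpha a_1/b)^{\frac4{4-N}}$, then
\begin{equation}\label{eq:resc}
\sup_{\vec u\in\G}\dist\left(\alpha\kappa^{-1}\vec u(\kappa^{-1/2}\,\cdot\,),\G_0\right)\to0,
\end{equation}
and for every $\vec v_0\in\G_0$
\begin{equation}\label{eq:unresc}
\sup_{\vec u\in\G}\left\|\vec u-\kappa\alpha^{-1}\vec v_0(\kappa^{1/2}\,\cdot\,)\right\|_H\to0;
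\end{equation}

\noindent\textup{(iv)} if $a_1,a_2$ are fixed and $\alpha\to0$, then $\displaystyle\sup_{\vec u\in\G}\sum_{i=1}^3\|\nabla u_i\|_2^2=O\big(\alpha^{\frac4{4-N}}\big)$.
\end{theo}

Two comments relate this statement to the one in \cite{FLYY}.

\begin{Rem}
The constant \eqref{eq:D} is the one computed in the proof of \cite[Lemma 2.2]{FLYY}, with the cubic term estimated through $C(N,3)$. That paper prints $C(N,p)$ at this place, and its formula (1.7) has $3$ instead of $3^{N/4}$. We read both as misprints; the sequel \cite[Section 2]{FLY} uses the present value of $K$. In any case $K$ enters only through \eqref{eq:cubic} below, so the theorem holds with any $K$ for which that inequality is true.
\end{Rem}

\begin{Rem}
Point (iii) is stated in \cite[Theorem 1]{FLYY} in the form \eqref{eq:unresc}, in which both functions tend to zero. The profile is identified by \eqref{eq:resc}, which corresponds to \cite[Lemma 3.9]{FLYY} with translations taken into account.
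\end{Rem}

\subsection{Background and idea of the proof}
Following Soave \cite{Soa}, the proof in \cite{FLYY} decomposes the Pohozaev manifold by means of fiber maps and imposes a sign constraint on the cubic term. It then combines Schwarz symmetrization, Ekeland's principle, and a Liouville lemma of Ikoma \cite[Lemma A.2]{Iko}. The case $p=2_*$ and the functional $E_0$ are handled separately. Stability requires in addition a strict subadditivity inequality, for which the reader is referred to the arguments of \cite{KO,Soa}. Under several constraints, such inequalities are usually derived from rearrangements: see \cite{Ard} for the present system, and Shibata \cite{Shi} and Gou and Jeanjean \cite{GJ} for the coupled rearrangement.

We keep from \cite{Shi,GJ} the idea of merging two pieces of a minimizing sequence into a better competitor, but we merge them by the explicit formula
\begin{equation}\label{eq:oplus}
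(\vec u\oplus\vec v)_i:=\sqrt{|u_i|^2+|v_i|^2},\qquad i=1,2,3.
\end{equation}
Under this operation the masses add, the kinetic energy is subadditive, and the cubic term gains strictly where the two pieces overlap. The formula applies to arbitrary functions in $H$. Hence the pieces need not be symmetric, smooth, or minimizers of smaller problems, and the minimal energy never has to be studied as a function of the masses.

The other ingredients are known. The subadditivity of the kinetic energy is the convexity inequality for gradients \cite[Theorem 7.8]{LL}, familiar from density functional theory \cite{BBL}. Local minimization without the Pohozaev manifold appears in \cite{JJLV}, and the relaxation of the mass constraints to inequalities in \cite{BM,MS}. Our Lemma \ref{lem:sat} is a variational substitute for Ikoma's lemma. The passage from compactness to stability is due to Cazenave and Lions \cite{CL}.

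\subsection{Notations}
Integrals are over $\R^N$ unless a domain is indicated, and $\|\cdot\|_s$ is the $L^s$ norm. We put $r:=N/2$, so that $q=r(p-2)$ and $r<2\le q<p$; note also that $p>3$. For $\zeta\in\C^3$ and $\vec u\in H$, we write $\Pi(\zeta):=|\zeta_1\zeta_2\zeta_3|$ and
\[
\|\nabla\vec u\|_2^2:=\sum_{i=1}^3\|\nabla u_i\|_2^2,\qquad U(\vec u):=\frac1p\sum_{i=1}^3\|u_i\|_p^p,\qquad I(\vec u):=\mathrm{Re}\int u_1u_2\overline u_3.
\]
For $\mu\ge0$ and $\alpha>0$, let
\[
F(\vec u):=\frac12\|\nabla\vec u\|_2^2-\mu U(\vec u)-\alpha I(\vec u).
\]
Thus $F=E$ if $\mu=1$, and $F=E_0$ if $\mu=0$ and $\alpha=1$. The functionals $F,Q_1,Q_2$ are $C^1$, translation invariant, and uniformly continuous on bounded subsets of $H$.

\section{Preliminaries}

We begin with the Pohozaev identity, proved in the classical way (cf.\ \cite{BeL}).

\begin{Lem}\label{lem:poh}
Every solution $\vec u\in H$ of \eqref{eq:ell} satisfies $\|\nabla\vec u\|_2^2=qU(\vec u)+r\alpha I(\vec u)$.
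\end{Lem}

\begin{proof}
Identify $\C^3$ with $\R^6$, with scalar product $\langle\cdot,\cdot\rangle$. The system reads $-\Delta\vec u=\nabla G(\vec u)$, where
\[
G(\zeta)=\sum_{i=1}^3\Big(\frac1p|\zeta_i|^p-\frac{\lambda_i}2|\zeta_i|^2\Big)+\alpha\,\mathrm{Re}(\zeta_1\zeta_2\overline\zeta_3).
\]
Since $p<2^*$, elliptic regularity gives $\vec u\in C^2$. The vector field
\[
X_k=\langle x\cdot\nabla\vec u,\partial_k\vec u\rangle-x_k\left(\tfrac12|\nabla\vec u|^2-G(\vec u)\right)
\]
has divergence $(1-r)|\nabla\vec u|^2+2rG(\vec u)\in L^1$, and $|X|/|x|\in L^1$. Test the divergence against $\chi(x/L)$, where $\chi\in C_c^\infty$ equals $1$ near the origin, and let $L\to\infty$. With $\Lambda=\sum_i\lambda_i\|u_i\|_2^2$, we get
\[
(1-r)\|\nabla\vec u\|_2^2+r\left(2U(\vec u)+2\alpha I(\vec u)-\Lambda\right)=0.
\]
Testing \eqref{eq:ell} against $\vec u$ gives $\|\nabla\vec u\|_2^2=pU(\vec u)+3\alpha I(\vec u)-\Lambda$. It remains to eliminate $\Lambda$.
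\end{proof}

From now on,
\[
a:=\max\{a_1,a_2\},\qquad A:=\frac1pC(N,p)^pa^{p-q},\qquad B:=\alpha Ka^{3-r}.
\]
Suppose that $Q_j(\vec u)\le a_j^2$ for $j=1,2$, so that $\|u_i\|_2\le a$ for all $i$. By \eqref{eq:GN} and $q\ge2$,
\begin{equation}\label{eq:power}
U(\vec u)\le A\|\nabla\vec u\|_2^q.
\end{equation}
By H\"older's inequality, \eqref{eq:GN} with $s=3$, and $\prod_i\|\nabla u_i\|_2^2\le(\|\nabla\vec u\|_2^2/3)^3$,
\begin{equation}\label{eq:cubic}
\alpha I(\vec u)\le\alpha\int\Pi(\vec u)\le B\|\nabla\vec u\|_2^r.
\end{equation}
The hypothesis $a<D$ is needed only for the next lemma.

\begin{Lem}\label{lem:R}
Let $a<D$, and define $R>0$ by
\begin{equation}\label{eq:R}
R^{2-r}=cB,\qquad c:=\frac{2q-N}{q-2}\ \hbox{ if }q>2,\qquad c:=\frac4{1-2A}\ \hbox{ if }q=2.
\end{equation}
Then $c>2$, and:\smallskip

\noindent\textup{(i)} $AR^{q-2}+BR^{r-2}<\frac12$;\smallskip

\noindent\textup{(ii)} every critical point $\vec u$ of $E|_{S(a_1,a_2)}$ with $E(\vec u)<0$ satisfies $\|\nabla\vec u\|_2<R$.
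\end{Lem}

\begin{proof}
Let $q>2$. Then $c>2$ because $N<4$. As $BR^{r-2}=1/c$, point (i) says that
\[
A(cB)^{\frac{q-2}{2-r}}<\frac12-\frac1c=\frac{4-N}{2(2q-N)}.
\]
Raise this to the power $2-r$ and use $(p-q)(2-r)+(3-r)(q-2)=2(p-3)$. The result is exactly $a^{2(p-3)}<D^{2(p-3)}$. For (ii), Lemma \ref{lem:poh} and \eqref{eq:cubic} give
\[
0>2qE(\vec u)=(q-2)\|\nabla\vec u\|_2^2-(2q-N)\alpha I(\vec u)\ge(q-2)\left(\|\nabla\vec u\|_2^2-cB\|\nabla\vec u\|_2^r\right).
\]

Let $q=2$. Now $a<D$ means $A<\frac12$, so $c>4$ and $A+\frac1c=\frac14+\frac A2<\frac12$, which is (i). Point (ii) follows from $E(\vec u)\ge\frac2c\|\nabla\vec u\|_2^2-B\|\nabla\vec u\|_2^r$.
\end{proof}

Next we record two standard facts on bounded sequences. The first is a variant of Lions' non-vanishing lemma \cite{Lio}. It is phrased in terms of $\Pi$, so that it captures the three components at the same place.

\begin{Lem}\label{lem:nonvan}
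Let $\{\vec u_n\}$ be bounded in $H$, with $\int\Pi(\vec u_n)\not\to0$. Then, along a subsequence, some translates $\vec u_n(\cdot+y_n)$ converge weakly in $H$ and a.e.\ to a function $\vec u$ with $\int\Pi(\vec u)>0$.
\end{Lem}

\begin{proof}
On the cubes $\Omega_k=k+(0,1)^N$, $k\in\mathbb Z^N$, the Sobolev embedding gives $\big(\int_{\Omega_k}\Pi(\vec u_n)\big)^{2/3}\le C\|\vec u_n\|_{H^1(\Omega_k)}^2$. Summing over $k$,
\[
\int\Pi(\vec u_n)\le C\|\vec u_n\|_H^2\,\sup_k\Big(\int_{\Omega_k}\Pi(\vec u_n)\Big)^{1/3}.
\]
So, along a subsequence and after translations, $\int_{\Omega_0}\Pi(\vec u_n)$ is bounded away from zero. We conclude by the compactness of $H^1(\Omega_0)\subset L^3(\Omega_0)$.
\end{proof}

\begin{Lem}\label{lem:split}
Let $\vec u_n\to\vec u$ weakly in $H$ and a.e., and let $\vec v_n=\vec u_n-\vec u$. If $\Phi$ is any of $Q_1$, $Q_2$, $\|\nabla\cdot\|_2^2$, $F$, then $\Phi(\vec u_n)=\Phi(\vec u)+\Phi(\vec v_n)+o(1)$.
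\end{Lem}

\begin{proof}
The quadratic terms split by weak convergence. The term $U$ splits by the Brezis-Lieb lemma \cite{BrL}: if $\{f_n\}$ is bounded in $L^p$ and $f_n\to f$ a.e., then $\|f_n\|_p^p=\|f\|_p^p+\|f_n-f\|_p^p+o(1)$. Finally, $I(\vec u+\vec v_n)-I(\vec u)-I(\vec v_n)$ is a sum of six integrals. Each pairs a component of $\vec u$, which is in $L^3$, with a product that is bounded in $L^{3/2}$ and tends to $0$ a.e. Such a product tends to $0$ weakly in $L^{3/2}$.
\end{proof}

The last lemma of this section is the key point. For $\xi,\zeta\in\C^3$, define $\xi\oplus\zeta$ as in \eqref{eq:oplus}, and put
\[
\Gamma(\xi,\zeta):=\Pi(\xi\oplus\zeta)-\Pi(\xi)-\Pi(\zeta).
\]

\begin{Lem}\label{lem:merge}
We have $\Gamma(\xi,\zeta)\ge0$, with strict inequality if $\Pi(\xi)\Pi(\zeta)>0$. If $\vec u,\vec v\in H$, then $\vec u\oplus\vec v\in H$ and
\begin{gather}
Q_j(\vec u\oplus\vec v)=Q_j(\vec u)+Q_j(\vec v),\qquad\|\nabla(\vec u\oplus\vec v)\|_2^2\le\|\nabla\vec u\|_2^2+\|\nabla\vec v\|_2^2,\label{eq:merge1}\\
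F(\vec u\oplus\vec v)\le F(\vec u)+F(\vec v)-\alpha\int\Gamma(\vec u,\vec v).\label{eq:merge2}
\end{gather}
\end{Lem}

\begin{proof}
Expand $\Pi(\xi\oplus\zeta)^2=\prod_i(|\xi_i|^2+|\zeta_i|^2)$. The six mixed terms form three pairs, and the product of the two terms in each pair is $\Pi(\xi)^2\Pi(\zeta)^2$. By the arithmetic-geometric mean inequality,
\[
\Pi(\xi\oplus\zeta)^2\ge\big(\Pi(\xi)+\Pi(\zeta)\big)^2+4\Pi(\xi)\Pi(\zeta),
\]
which is the first claim.

The identity in \eqref{eq:merge1} is clear. Since the Euclidean norm is $1$-Lipschitz, $\sqrt{|f|^2+|g|^2}$ belongs to $H^1$ whenever $f$ and $g$ do, and
\[
\big|\nabla\sqrt{|f|^2+|g|^2}\,\big|^2\le|\nabla f|^2+|\nabla g|^2\quad\hbox{a.e.},
\]
see \cite[Theorems 6.17 and 7.8]{LL}. This completes \eqref{eq:merge1}. Moreover, $U(\vec u\oplus\vec v)\ge U(\vec u)+U(\vec v)$ because $p\ge2$, and
\[
I(\vec u\oplus\vec v)=\int\Pi(\vec u\oplus\vec v)\ge I(\vec u)+I(\vec v)+\int\Gamma(\vec u,\vec v).
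\]
These inequalities add up to \eqref{eq:merge2}.
\end{proof}

\section{Proof of Theorem \ref{thm}}

We first solve a relaxed minimization problem for $F$, and then deduce the four points of the theorem.

\subsection{The relaxed problem}\label{sub:relax}
In this subsection, $\mu\ge0$ and $\alpha,a_1,a_2,R>0$ are any numbers such that
\begin{equation}\label{eq:hyp}
\mu AR^{q-2}+BR^{r-2}<\frac12.
\end{equation}
We define
\[
\A:=\left\{\vec u\in H\ \hbox{ s.t. }\ Q_1(\vec u)\le a_1^2,\ Q_2(\vec u)\le a_2^2,\ \|\nabla\vec u\|_2\le R\right\},\qquad m:=\inf_{\A}F.
\]
The set $\A$ is bounded, weakly closed, and translation invariant. With $\eta:=\frac12-\mu AR^{q-2}>0$, the bounds \eqref{eq:power} and \eqref{eq:cubic} give
\begin{equation}\label{eq:coer}
F(\vec u)\ge\eta\|\nabla\vec u\|_2^2-\alpha\int\Pi(\vec u)\ge\eta\|\nabla\vec u\|_2^2-B\|\nabla\vec u\|_2^r\qquad\hbox{on }\A.
\end{equation}
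Hence $m>-\infty$. Also $m<0$. Indeed, take $\vec u\in\A$ with positive components. For $0<s\le1$, the function $s^r\vec u(s\,\cdot)$ lies in $\A$, and $F$ takes on it a value at most $\frac12s^2\|\nabla\vec u\|_2^2-\alpha s^rI(\vec u)$, which is negative for small $s$. By \eqref{eq:coer} and \eqref{eq:hyp}, every minimizer therefore satisfies
\begin{equation}\label{eq:inner}
\int\Pi(\vec u)>0,\qquad\|\nabla\vec u\|_2\le R':=(B/\eta)^{\frac1{2-r}}<R.
\end{equation}

\begin{Lem}\label{lem:sat}
Every minimizer of $F$ on $\A$ belongs to $S(a_1,a_2)$.
\end{Lem}

\begin{proof}
Let $\vec u$ be a minimizer. By Lemma \ref{lem:merge}, $\vec u\oplus\vec0$ is a minimizer with the same masses, so we may assume that $u_i\ge0$. By \eqref{eq:inner}, $\int u_2u_3>0$.

Suppose that $Q_1(\vec u)<a_1^2$. Choose $0\le\phi\in C_c^\infty(\R^N)$ with $\phi(0)>0$, so small that $(\|u_1\|_2+\|\phi\|_2)^2+\|u_3\|_2^2\le a_1^2$. Put
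\[
\phi_L:=L^{-r}\phi(\cdot/L),\qquad\vec u_L:=(u_1+\phi_L,u_2,u_3).
\]
Since $\|\phi_L\|_2=\|\phi\|_2$ and $\|\Delta\phi_L\|_2=L^{-2}\|\Delta\phi\|_2$, we have
\[
\|\nabla\vec u_L\|_2^2-\|\nabla\vec u\|_2^2=-\int(2u_1+\phi_L)\Delta\phi_L=O(L^{-2}),
\]
and $\vec u_L\in\A$ for large $L$ by \eqref{eq:inner}. As $U(\vec u_L)\ge U(\vec u)$,
\[
F(\vec u_L)\le m+O(L^{-2})-\alpha L^{-r}\int\phi(x/L)u_2u_3.
\]
The last integral tends to $\phi(0)\int u_2u_3>0$, and $r<2$. Thus $F(\vec u_L)<m$ for large $L$, a contradiction. The same argument, with $u_1$ and $u_2$ exchanged, gives $Q_2(\vec u)=a_2^2$.
\end{proof}

Let us call a sequence $\{\vec u_n\}\subset H$ \emph{admissible} if
\[
\limsup_n Q_j(\vec u_n)\le a_j^2\quad(j=1,2),\qquad\limsup_n\|\nabla\vec u_n\|_2\le R.
\]
Such a sequence is bounded, and $\theta_n\vec u_n\in\A$ for suitable numbers $\theta_n\to1$. Consequently,
\begin{equation}\label{eq:adm}
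\liminf_nF(\vec u_n)\ge m\quad\hbox{for every admissible sequence.}
\end{equation}

\begin{Prop}\label{prop}
If $\{\vec u_n\}$ is admissible and $F(\vec u_n)\to m$, then, up to translations, a subsequence converges in $H$ to a minimizer of $F$ on $\A$. In particular, $m$ is attained.
\end{Prop}

\begin{proof}
Replacing $\vec u_n$ with $\theta_n\vec u_n$, we may assume that $\vec u_n\in\A$. Since $m<0$, \eqref{eq:coer} shows that $\int\Pi(\vec u_n)\not\to0$. By Lemma \ref{lem:nonvan}, after extracting and translating, $\vec u_n\to\vec u\in\A$ weakly and a.e., with $\int\Pi(\vec u)>0$. Let $\vec v_n=\vec u_n-\vec u$. The numbers $Q_1(\vec u)$, $Q_2(\vec u)$, $\|\nabla\vec u\|_2$ are positive, so Lemma \ref{lem:split} gives $\vec v_n\in\A$ for large $n$, and
\begin{equation}\label{eq:sum}
F(\vec u)+F(\vec v_n)\to m.
\end{equation}

We claim that $\int\Pi(\vec v_n)\to0$. If not, Lemma \ref{lem:nonvan} yields a subsequence of translates $\vec z_n=\vec v_n(\cdot+y_n)$ converging a.e.\ to some $\vec z\in H$ with $\int\Pi(\vec z)>0$. By Fubini's theorem,
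\[
\iint\Pi(\vec u(x))\,\Pi(\vec z(x+y))\,dx\,dy=\int\Pi(\vec u)\int\Pi(\vec z)>0.
\]
After adding a fixed vector to $y_n$, we may thus assume that $\Pi(\vec u)\Pi(\vec z)>0$ on a set of positive measure. By \eqref{eq:merge1} and Lemma \ref{lem:split}, the sequence $\{\vec u\oplus\vec z_n\}$ is admissible. Using \eqref{eq:adm}, then \eqref{eq:merge2} and \eqref{eq:sum}, and then Fatou's lemma, we find
\[
m\le\liminf_nF(\vec u\oplus\vec z_n)\le m-\alpha\liminf_n\int\Gamma(\vec u,\vec z_n)\le m-\alpha\int\Gamma(\vec u,\vec z)<m.
\]
This contradiction proves the claim.

By the claim, \eqref{eq:coer} for $\vec v_n$, and \eqref{eq:sum},
\[
m\ge F(\vec u)+\eta\limsup_n\|\nabla\vec v_n\|_2^2.
\]
Since $F(\vec u)\ge m$, the function $\vec u$ is a minimizer and $\|\nabla\vec v_n\|_2\to0$. Finally, $Q_j(\vec u)=a_j^2$ by Lemma \ref{lem:sat}, so $Q_j(\vec v_n)\to0$ for $j=1,2$ by Lemma \ref{lem:split}. Hence $\vec v_n\to0$ in $H$.
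\end{proof}

\subsection{Proof of Theorem \ref{thm}}
We take $\mu=1$ and $R$ as in \eqref{eq:R}. Then $F=E$, and \eqref{eq:hyp} holds by Lemma \ref{lem:R} (i).\smallskip

\noindent\textup{(i)} By Proposition \ref{prop}, $E$ has minimizers on $\A$. By Lemma \ref{lem:sat} and \eqref{eq:inner}, each of them is a local minimizer of $E$ on $S(a_1,a_2)$ with three non-zero components. At such a point $Q_1'$ and $Q_2'$ are linearly independent, so the Lagrange multiplier rule gives \eqref{eq:ell}. Conversely, a critical point of $E|_{S(a_1,a_2)}$ with energy at most $m<0$ lies in $\A$ by Lemma \ref{lem:R} (ii), and is therefore a minimizer. We conclude that
\begin{equation}\label{eq:G}
\G=\{\vec u\in\A\ \hbox{ s.t. }\ E(\vec u)=m\}\ne\emptyset.
\end{equation}
In particular, $\G$ is bounded and translation invariant.\smallskip

\noindent\textup{(ii)} It is enough to consider $0<\varepsilon\le R-R'$. We claim that a solution starting sufficiently close to $\G$ stays at distance less than $\varepsilon$ from $\G$ on its whole interval of existence. Otherwise, by continuity in time, there are solutions $\vec\psi_n$ and times $t_n$ with
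\[
\dist(\vec\psi_n(0),\G)\to0,\qquad\dist(\vec\psi_n(t_n),\G)=\varepsilon.
\]
Let $\vec u_n=\vec\psi_n(t_n)$. The conservation laws give $Q_j(\vec u_n)\to a_j^2$ and $E(\vec u_n)\to m$, while $\|\nabla\vec u_n\|_2\le R'+\varepsilon\le R$ by \eqref{eq:inner}. By Proposition \ref{prop} and \eqref{eq:G}, $\dist(\vec u_n,\G)\to0$ along a subsequence, a contradiction. The claim follows. The solutions in question are bounded in $H$, hence global.\smallskip

\noindent\textup{(iii)} Let $a_1=a_2=a\le D/2$. In this range, the number $c$ in \eqref{eq:R} satisfies $2<c\le c_0$ for some $c_0$ independent of $a$. Put $B_0:=Kb^{3-r}$, and define $R_0$ by $R_0^{2-r}=c_0B_0$.

Subsection \ref{sub:relax} applies to $E_0$, with masses $(b,b)$ and radius $R_0$, because \eqref{eq:hyp} reduces to $1/c_0<\frac12$. Call $\A_0$ the corresponding set. The minimizers of $E_0$ on $\A_0$ exist, lie in $S(b,b)$, and have negative energy. On the other hand, by \eqref{eq:cubic},
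\begin{equation}\label{eq:neg}
\vec v\in S(b,b),\quad E_0(\vec v)<0\quad\Longrightarrow\quad\|\nabla\vec v\|_2^{2-r}<2B_0,
\end{equation}
so every such $\vec v$ lies in $\A_0$. Hence $\min_{\A_0}E_0=m_0(b,b)<0$, and the set of minimizers is $\G_0\ne\emptyset$.

Now let $T_a\vec u:=\alpha\kappa^{-1}\vec u(\kappa^{-1/2}\,\cdot\,)$. Since $\kappa^{2-r}=(\alpha a/b)^2$, the map $T_a$ sends $S(a,a)$ onto $S(b,b)$, and a change of variables gives
\[
\|\nabla T_a\vec u\|_2^{2-r}=\frac{B_0}B\|\nabla\vec u\|_2^{2-r},\qquad
\alpha^2\kappa^{r-3}E(\vec u)=E_0(T_a\vec u)-\mu_aU(T_a\vec u),
\]
where $\mu_a:=\alpha^{2-p}\kappa^{p-3}\to0$ as $a\to0$. So, if $\vec u\in\G$, then $T_a\vec u$ minimizes $E_0-\mu_aU$ on
\[
T_a\big(\A\cap S(a,a)\big)=\left\{\vec v\in S(b,b)\ \hbox{ s.t. }\ \|\nabla\vec v\|_2^{2-r}\le cB_0\right\}.
\]
This set is contained in $\A_0$, and it contains $\G_0$ by \eqref{eq:neg}. Comparing $T_a\vec u$ with an element of $\G_0$, we obtain
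\[
m_0(b,b)\le E_0(T_a\vec u)\le m_0(b,b)+\mu_a\sup_{\A_0}U.
\]
Therefore, for any masses tending to zero and any choice of corresponding ground states, the rescaled functions form a minimizing sequence for $E_0$ on $\A_0$. Proposition \ref{prop} and the translation invariance of $\G_0$ give \eqref{eq:resc}.

As for \eqref{eq:unresc}, both $\vec u$ and $T_a^{-1}\vec v_0=\kappa\alpha^{-1}\vec v_0(\kappa^{1/2}\,\cdot\,)$ belong to $\A$. Their squared norms in $H$ are thus at most $2a^2+R^2$, which tends to $0$ by \eqref{eq:R}.\smallskip

\noindent\textup{(iv)} The condition $a<D$ persists as $\alpha$ decreases, and $c$ does not depend on $\alpha$. By \eqref{eq:G} and \eqref{eq:R}, every $\vec u\in\G$ satisfies
\[
\|\nabla\vec u\|_2^2\le R^2=\left(c\,\alpha Ka^{3-r}\right)^{\frac4{4-N}}.
\]
This proves (iv), and with it the theorem.\qed

\end{document}
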